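\documentclass{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, xcolor, a4wide, tikz, hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue}

\title{Acyclic twists, nearest higher letters, and lattice quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\ins}{\mathsf{ins}^k}
\newcommand{\SE}{\textsc{se}}
\newcommand{\WN}{\textsc{wn}}
\newcommand{\pd}{\pi_\downarrow}
\newcommand{\pu}{\pi^\uparrow}
\newcommand{\FQSym}{\mathsf{FQSym}}
\newcommand{\Twist}{\mathsf{Twist}^k}
\newcommand{\F}{\mathbb{F}}
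\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\coinv}{coinv}
\DeclareMathOperator{\sh}{short}
\DeclareMathOperator{\std}{std}
\newcommand{\defn}[1]{\emph{\textsf{\color{blue} #1}}}

\begin{document}

\begin{abstract}
V.~Pilaud showed that the acyclic $k$-triangulations, or acyclic $k$-twists, index the classes of a lattice congruence of the weak order given by a rewriting rule, that their increasing flip order is the corresponding quotient, and that they span a Hopf subalgebra of the algebra of permutations. We give a short self-contained proof. It starts from a closed formula for the twist of a permutation: the pipe of a letter turns in the rows and columns given by this letter and by its $k$ nearest larger and $k$ nearest smaller values among the letters which follow it. The fibers, the flips, and the minimum of each class are all read from this formula.
\end{abstract}

\maketitle

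\section*{Introduction}

Inserting permutations into binary search trees links three classical structures:
\begin{itemize}
\item the sylvester congruence~\cite{HNT}, whose classes are the fibers of the insertion;
\item the Tamari lattice, which is the quotient of the weak order by this congruence;
\item the Hopf algebra of J.-L.~Loday and M.~Ronco~\cite{LR}, spanned by the sums over these classes in the algebra~$\FQSym$ of C.~Malvenuto and C.~Reutenauer~\cite{MR}.
\end{itemize}

V.~Pilaud~\cite{Pil} recognized this as the case~$k=1$ of a theorem on acyclic $(k,n)$-twists. These pipe dreams (see Section~\ref{subsec:twists}) encode the $k$-triangulations which give vertices of the brick polytope of V.~Pilaud and F.~Santos~\cite{PS12}. The sylvester congruence becomes the \defn{$k$-twist congruence}~$\equiv^k$, the equivalence relation on~$\fS_n$ generated by the \defn{rewritings}
\[
UacV \equiv^k UcaV \qquad \text{if $a<c$ and the word~$V$ contains at least $k$ letters~$b$ with~$a<b<c$.}
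\]
We call such a rewriting \defn{increasing} from left to right and \defn{decreasing} from right to left. Our goal is a simpler proof of the following result.

\begin{maintheorem}[\cite{Pil}]
For all~$k$ and~$n$, the insertion map~$\ins$ has the following properties.
\begin{enumerate}[(A)]
\item It maps~$\fS_n$ onto the acyclic $(k,n)$-twists, and the fiber of a twist is the set of linear extensions of its contact graph.
\item Its fibers are the classes of~$\equiv^k$.
\item These classes are intervals, and~$\equiv^k$ is a lattice congruence of the weak order.
\item It induces an isomorphism from the quotient lattice~$\fS_n/{\equiv^k}$ to the increasing flip order on acyclic $(k,n)$-twists. Both are isomorphic to the weak order on the permutations which admit no decreasing (resp.~no increasing) rewriting.
\item The sums over its fibers, for all~$n$, span a Hopf subalgebra of~$\FQSym$.
\end{enumerate}
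\end{maintheorem}

The proof in~\cite{Pil} builds~$\ins$ recursively. It then finds paths in the contact graph from the relative positions of elbows, uses them to check the interval criterion of A.~Bj\"orner and M.~Wachs~\cite{BW}, and shows by an induction with four cases that the endpoints of these intervals vary monotonically. N.~Bergeron, N.~Cartier, C.~Ceballos and V.~Pilaud~\cite{BCCP} extended the lattice statements to any exiting permutation, and N.~Cartier~\cite{Car} to alternating shapes, with a similar analysis of contact graphs. Point~(C) alone also follows from N.~Reading's general theory of congruences of the weak order~\cite{Rea04, Rea05}.

We use none of these tools. We write down all pipes of~$\ins(\tau)$ at once (Lemma~\ref{lem:formula}) and draw two consequences from the formula:
\begin{itemize}
\item A pipe common to~$\ins(\tau)$ and~$\ins(\tau')$ does not move while~$\tau$ is sorted into~$\tau'$. This describes both the fibers and the flips between acyclic twists.
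\item The formula singles out a set of \emph{short} coinversions, which is constant on classes and grows along the weak order. Its transitive closure is the coinversion set of the minimum of the class, and this gives the lattice congruence.
\end{itemize}
Beyond the definitions, we only assume that the weak order is a lattice whose cover relations are adjacent transpositions~\cite[Chap.~3]{BB}, and that~$\FQSym$ is a graded connected Hopf algebra~\cite{MR}.

Several ingredients have antecedents. Up to boundary conventions, our rule for placing elbows defines the semi-bar $(k-1)$-visibility graphs of S.~Felsner and M.~Massow~\cite{FM}. J.~Geneson, T.~Khovanova and J.~Tidor~\cite{GKT} proved that the cylindrical versions of these graphs, for bars of distinct lengths, are $k$-triangulations, counting for each bar the longer bars that it sees. They do not consider pipes, flips or the weak order. Our stars are the vertex sets of the $k$-stars of V.~Pilaud and F.~Santos~\cite{PS09}, and our short coinversions extend the bracket vectors of S.~Huang and D.~Tamari~\cite{HT}.

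Section~\ref{sec:combinatorics} proves Points~(A) to~(D), in this order. Section~\ref{sec:algebra} derives Point~(E) by the usual argument, for which we claim no novelty. We do not revisit the further developments of~\cite{Pil} (polytopes, product and coproduct rules, and the extensions of its second part), nor the more general settings of~\cite{BCCP, Car}.

\section{Combinatorics of twists}
\label{sec:combinatorics}

If~$k=0$ or~$n=0$, there is one twist, its contact graph has no arc, and there is one class, so that Points~(A) to~(D) are trivial. We assume~$k,n \ge 1$ in this section.

\subsection{Pipe dreams and twists}
\label{subsec:twists}

Among the integers~$1-k, \dots, n+k$, we call \defn{letters} those of~$[n]$ and \defn{sentinels} the~$2k$ others. The triangular shape has a box~$(u,v)$ in column~$u$ and row~$v$ for all~$1-k \le u \le v \le n+k$. Columns increase eastwards and rows northwards (our indices are those of~\cite{Pil} minus~$k$). The \defn{length} of the box~$(u,v)$ is~$v-u$.

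A \defn{pipe dream} places in each box of positive length either a \defn{cross} or an \defn{elbow}. An elbow consists of a \defn{\WN-turn} joining the west and north sides of the box, and a \defn{\SE-turn} joining its south and east sides. Boxes of length~$0$ hold just a \WN-turn, and count as elbows. These pieces form $n+2k$ pipes, which travel east and north. \defn{Pipe~$p$} is the one which enters in row~$p$. We compare pipes of different pipe dreams as lattice paths.

\begin{definition}[\cite{Pil}]
A \defn{$(k,n)$-twist} is a pipe dream in which any two pipes cross at most once, pipe~$p$ exits in column~$p$ for each letter~$p$, and pipe~$s$ exits in column~$n+1-s$ for each sentinel~$s$. The pipes of letters are \defn{relevant}, and those of sentinels are \defn{trivial}.

The \defn{contact graph}~$\T^\#$ of a twist~$\T$ is the graph on~$[n]$ with an arc~$q \to p$ for each elbow where a relevant pipe~$q$ makes the \SE-turn and a relevant pipe~$p$ makes the \WN-turn. A permutation~$\tau \in \fS_n$, written as a word, is a \defn{linear extension} of~$\T^\#$ if $q$ precedes~$p$ in~$\tau$ for each arc~$q \to p$. The twist is \defn{acyclic} if~$\T^\#$ has no directed cycle, that is, if it has a linear extension.
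\end{definition}

\begin{definition}[\cite{Pil}]
A \defn{flip} exchanges an elbow shared by two relevant pipes with the cross of these two pipes, and thus leaves all other pipes unchanged. It is \defn{increasing} if the pipes reach this elbow before their cross in the initial twist. The \defn{increasing flip order} is the reflexive and transitive closure of the increasing flips whose two ends are acyclic.
\end{definition}

\begin{remark}[Multitriangulations]
Reading each elbow~$(u,v)$ with~$u<v$ as a chord of a convex $(n+2k)$-gon gives a flip-preserving bijection from $(k,n)$-twists to $k$-triangulations~\cite[Thm.~23]{PP}. This translates the Main Theorem to $k$-triangulations, but plays no role in its proof.
\end{remark}

\subsection{Elementary properties of pipes}

The only general facts that we need on twists come from a standard count of boxes, as in~\cite[Sect.~1.4]{Pil} and~\cite[Sect.~2.2]{BCCP}.

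\begin{lemma}
\label{lem:count}
\begin{enumerate}[(i)]
\item A pipe dream is a twist if and only if all boxes of length at most~$k$ or at least~$n+k$ are elbows and, for each letter~$p$, pipe~$p$ exits in column~$p$ after exactly $k+1$ \WN-turns.
\item If a relevant pipe of a twist shares an elbow with a trivial pipe, and makes the \WN-turn there, then this elbow has length~$k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The prescribed exits force two pipes to cross an odd number of times if both are relevant, and an even number of times otherwise. Given these exits, a pipe dream is thus a twist if and only if the trivial pipes meet no cross and each relevant pipe meets exactly $n-1$ crosses.

A trivial pipe~$s$ meets no cross if and only if all boxes of lengths~$s+k-1$ and~$s+k$ are elbows. It then zigzags through them, with \WN-turns in the former and \SE-turns in the latter, and exits in column~$n+1-s$. Letting~$s$ range over the sentinels gives the condition on lengths in~(i), and also~(ii). Finally, a pipe from row~$p$ to column~$p$ visits $n+2k$ boxes, and its turns alternate, the first and last being \WN-turns. So it meets $n-1$ crosses if and only if it makes $k+1$ \WN-turns.
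\end{proof}

\subsection{$k$-twist correspondence}

Fix~$\tau \in \fS_n$. The \defn{height}~$h(p)$ of a letter~$p$ is its position in~$\tau$, and all sentinels have height~$+\infty$. The words \defn{higher} and \defn{lower} always refer to strict comparisons of heights. The next definition is illustrated in Figure~\ref{fig:example}.

\begin{definition}
\label{def:ins}
An integer~$b$ \defn{blocks} the box~$(u,v)$ if~$u<b<v$ and~$h(b) > \min\big(h(u),h(v)\big)$. We let~$\ins(\tau)$ be the pipe dream whose crosses are the boxes blocked by at least $k$ integers.

The \defn{star} of a letter~$p$ is the sequence~$x_{-k} < \dots < x_0 = p < \dots < x_k$ formed by~$p$ and, on each side of~$p$, the $k$ nearest integers which are higher than~$p$.
\end{definition}

The star exists thanks to the sentinels. It is characterized by the following property:
\begin{equation}
\label{eq:star}
\text{an integer~$b \ne p$ of~$[x_{-k},x_k]$ is higher than~$p$ if it is some~$x_j$, and lower than~$p$ otherwise.}
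\end{equation}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.48]
\foreach \x/\y in {2/6, 3/2, 4/5, 5/4} {\draw[line width=3pt] (\x,1) -- (\x,\y);}
\draw[line width=3pt, red] (1,1) -- (1,3);
\foreach \x in {-1,0,6,7} {\draw[line width=3pt, gray!50] (\x,1) -- (\x,7.5);}
\foreach \x in {-1,...,7} {\node[below] at (\x,1) {\scriptsize $\x$};}
\draw[red, dashed] (-1,3) -- (4,3);
\foreach \x in {-1,0,1,2,4} {\fill[red] (\x,3) circle (.22);}
\begin{scope}[xshift=13cm]
\foreach \y in {1,...,7} {\node[left] at (-1.5,\y) {\scriptsize $\y$};}
\foreach \x in {-1,...,5} {\node[above] at (\x,7.5) {\scriptsize $\x$};}
\begin{scope}[thick, rounded corners=4pt]
\draw (-1.5,2) -- (-1,2) -- (-1,6) -- (0,6) -- (0,7) -- (2,7) -- (2,7.5);
\draw (-1.5,3) -- (1,3) -- (1,4) -- (2,4) -- (2,5) -- (3,5) -- (3,7.5);
\draw (-1.5,4) -- (0,4) -- (0,6) -- (2,6) -- (2,7) -- (4,7) -- (4,7.5);
\draw (-1.5,5) -- (2,5) -- (2,6) -- (4,6) -- (4,7) -- (5,7) -- (5,7.5);
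\draw[red, very thick] (-1.5,1) -- (-1,1) -- (-1,2) -- (0,2) -- (0,4) -- (1,4) -- (1,7.5);
\end{scope}
\end{scope}
\end{tikzpicture}
\caption{The heights (left) and the relevant pipes of~$\ins(\tau)$ (right) for~$\tau = 31542$ and~$k=2$. The star~$(-1,0,1,2,4)$ and the pipe of the letter~$1$ are in red.}
\label{fig:example}
\end{figure}

\begin{lemma}
\label{lem:formula}
The pipe dream~$\ins(\tau)$ is a twist. If the letter~$p$ has star~$(x_{-k}, \dots, x_k)$, then pipe~$p$ has
\begin{itemize}
\item its \WN-turns in the boxes~$(x_{i-k},x_i)$ for~$0 \le i \le k$,
\item its \SE-turns in the boxes~$(x_{i-k-1},x_i)$ for~$1 \le i \le k$.
\end{itemize}
In particular, the pipe and the star of a letter determine each other.
\end{lemma}

\begin{proof}
Consider the lattice path from row~$p$ to column~$p$ with these corners. To see that it is a pipe, we check that its corners are elbows and that its other boxes are crosses.

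Both coordinates of a corner have height at least~$h(p)$. By~\eqref{eq:star}, a corner can thus only be blocked by the~$x_j$ with~$j \ne 0$. At most $k-1$ of them lie strictly between its coordinates (for a \SE-turn, note that~$i-k-1<0<i$). So the corners are elbows.

Any other box of the path has $k$ blockers by~\eqref{eq:star}:
\begin{itemize}
\item $(u,p)$ with~$u<x_{-k}$ is blocked by~$x_{-k}, \dots, x_{-1}$, and~$(p,v)$ with~$v>x_k$ by~$x_1, \dots, x_k$;
\item $(x_{i-k},v)$ with~$x_i<v<x_{i+1}$ is blocked by~$x_{i-k+1}, \dots, x_i$, as~$v$ is lower than~$p$;
\item $(u,x_i)$ with~$x_{i-k-1}<u<x_{i-k}$ is blocked by~$x_{i-k}, \dots, x_{i-1}$, as~$u$ is lower than~$p$.
\end{itemize}

Finally, a box of length at most~$k$ has fewer than~$k$ blockers, and a box of length at least~$n+k$ has none since both its coordinates are sentinels. Hence~$\ins(\tau)$ is a twist by Lemma~\ref{lem:count}\,(i).
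\end{proof}

\begin{remark}[Pipe insertion]
Definition~\ref{def:ins} gives the same map as~\cite[Sects.~1.5 \& 1.6]{Pil}. Indeed, the lowest letter~$p=\tau_1$ blocks no box. So~$\ins(\tau)$ arises from the twist of the word~$\tau_2 \cdots \tau_n$ by adding row~$p$ and column~$p$. As the star of~$p$ is~$(p-k, \dots, p+k)$, the new boxes of length greater than~$k$ are crosses, and the new pipe has its \WN-turns at~$(p-k,p), \dots, (p,p+k)$. This is the pipe insertion of~\cite{Pil}.
\end{remark}

The following statement is Point~(A).

\begin{proposition}
\label{prop:extensions}
A permutation~$\tau$ is a linear extension of the contact graph of a twist~$\T$ if and only if~$\T = \ins(\tau)$.
\end{proposition}

\begin{proof}
A relevant pipe~$p$ only visits boxes~$(u,v)$ with~$u \le p \le v$. Call \defn{rank} of~$p$ at such a box the number of integers of~$[u,v]$ higher than~$p$. By Lemma~\ref{lem:formula} and~\eqref{eq:star},
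\begin{equation}
\label{eq:rank}
\text{in~$\ins(\tau)$, a letter has rank~$k$ at its \WN-turns and rank~$k+1$ at its \SE-turns.}
\end{equation}
So each arc of~$\ins(\tau)^\#$ points to the higher of its two letters, and~$\tau$ is a linear extension.

Suppose now that~$\tau$ is a linear extension of~$\T^\#$ for another twist~$\T$. Call a pipe \emph{common} if it is the same in~$\T$ and~$\ins(\tau)$. The trivial pipes are common, as they meet no cross. Let~$p$ be the lowest letter whose pipe is not common, and let~$(u,v)$ be any box where it makes a \WN-turn in~$\T$. The pipe~$q$ making the \SE-turn there is trivial or lower than~$p$, hence common. So~$(u,v)$ is also an elbow of~$\ins(\tau)$. The pipe~$p'$ making its \WN-turn in~$\ins(\tau)$ is not common, since this turn belongs to~$p$ in~$\T$. Thus~$p'$ is either~$p$ or a higher letter.

If~$p'$ were higher, then $p$ would have rank at least~$k+1$ at~$(u,v)$ by~\eqref{eq:rank}. Then~$v-u>k$, so that~$q$ would be a letter by Lemma~\ref{lem:count}\,(ii), of rank at least~$k+2$, contradicting~\eqref{eq:rank}. Hence~$p'=p$. The $k+1$ \WN-turns of pipe~$p$ in~$\T$ are therefore its $k+1$ \WN-turns in~$\ins(\tau)$. Since they determine the pipe, it is common, a contradiction.
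\end{proof}

\subsection{$k$-twist congruence}

We now follow the stars along one adjacent transposition, and then along a sequence of them.

\begin{lemma}
\label{lem:swap}
Let~$\tau = UacV$ and~$\tau' = UcaV$ with~$a<c$. If this transposition is a rewriting, then ${\ins(\tau) = \ins(\tau')}$. Otherwise, pipes~$a$ and~$c$ both change, and an increasing flip of these two pipes leads from~$\ins(\tau)$ to~$\ins(\tau')$.
\end{lemma}

\begin{proof}
Only the comparison of~$h(a)$ with~$h(c)$ changes. The stars of the other letters are thus preserved. The star of~$a$ changes if and only if it contains~$c$ for~$\tau$, and the star of~$c$ changes if and only if it contains~$a$ for~$\tau'$. Both conditions say that fewer than~$k$ letters of~$V$ lie between~$a$ and~$c$, that is, that the transposition is not a rewriting.

In this case, the two twists differ exactly in pipes~$a$ and~$c$. They agree in all boxes visited by a third pipe. In each of them, the remaining boxes are those where~$a$ and~$c$ meet, and exactly one is a cross. So they differ by a flip. As pipe~$a$ enters south of pipe~$c$, it makes the \SE-turn in the elbows they share before their cross, and the \WN-turn in those they share after it. Since~$\ins(\tau)^\#$ has no arc~$c \to a$ by Proposition~\ref{prop:extensions}, the flip is increasing.
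\end{proof}

A \defn{sorting path} from~$\tau$ to~$\tau'$ repeatedly transposes two adjacent letters which appear in the opposite order in~$\tau'$, until it reaches~$\tau'$. It transposes once each pair of letters on which~$\tau$ and~$\tau'$ disagree, and no other pair.

\begin{lemma}
\label{lem:path}
If pipe~$p$ is the same in~$\ins(\tau)$ and~$\ins(\tau')$, then every transposition involving the letter~$p$ in a sorting path from~$\tau$ to~$\tau'$ is a rewriting.
\end{lemma}

\begin{proof}
The letter~$p$ has the same star for~$\tau$ and~$\tau'$. The comparisons~\eqref{eq:star} hold at both ends of the path, hence all along it. So pipe~$p$ never changes, and Lemma~\ref{lem:swap} concludes.
\end{proof}

This yields Point~(B).

\begin{proposition}
\label{prop:fibers}
Two permutations have the same image under~$\ins$ if and only if they are $\equiv^k$-congruent.
\end{proposition}

\begin{proof}
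Rewritings preserve~$\ins$ by Lemma~\ref{lem:swap}. If~$\ins(\tau) = \ins(\tau')$, a sorting path from~$\tau$ to~$\tau'$ consists of rewritings by Lemma~\ref{lem:path}.
\end{proof}

\subsection{Lattice congruence of the weak order}

Let~$\coinv(\tau)$ be the set of \defn{coinversions} of~$\tau$, the pairs of letters~$(a,c)$ such that~$a<c$ and~$c$ precedes~$a$. It is a transitive relation. The \defn{weak order} compares permutations by inclusion of these sets. A \defn{lattice congruence} is an equivalence relation for which~$\tau \equiv \tau'$ implies~$\tau \wedge \sigma \equiv \tau' \wedge \sigma$ and~$\tau \vee \sigma \equiv \tau' \vee \sigma$ for all~$\sigma$. In the \defn{quotient}, two classes satisfy~$X \le Y$ when~$\tau \le \tau'$ for some~$\tau \in X$ and~$\tau' \in Y$.

\begin{definition}
A coinversion~$(a,c)$ of~$\tau$ is \defn{short} if fewer than~$k$ letters~$b$ with~$a<b<c$ appear after~$a$ in~$\tau$. We write~$\sh(\tau)$ for the set of short coinversions.
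\end{definition}

\begin{lemma}
\label{lem:short}
\begin{enumerate}[(i)]
\item If~$\tau \equiv^k \tau'$, then~$\sh(\tau) = \sh(\tau')$.
\item If~$\tau \le \tau'$, then~$\sh(\tau) \subseteq \sh(\tau')$.
\item If~$\mu$ admits no decreasing rewriting, then~$\coinv(\mu)$ is the transitive closure of~$\sh(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If~$a$ has star~$(x_{-k}, \dots, x_k)$, then~$(a,c)$ is a short coinversion exactly when~$a<c<x_k$ and~$c$ is not in this star. Stars are constant on classes by Lemmas~\ref{lem:formula} and~\ref{lem:swap}.

(ii) A letter~$b>a$ which appears after~$a$ in~$\tau'$ also does in~$\tau$.

(iii) By induction on~$c-a$, it suffices to split each coinversion~$(a,c)$ which is not short into two coinversions~$(a,b)$ and~$(b,c)$. We thus look for a letter~$b$ with~$a<b<c$ in the factor~$c \cdots a$ of~$\mu$. If there were none, this factor would contain two adjacent letters~$c'a'$ with~$c' \ge c$ and~$a' \le a$. As~$(a,c)$ is not short, at least $k$ letters between~$a'$ and~$c'$ would follow them, so that~$\mu$ would admit a decreasing rewriting.
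\end{proof}

We can now prove Point~(C) and the second sentence of Point~(D).

\begin{theorem}
\label{thm:congruence}
The relation~$\equiv^k$ is a lattice congruence and its classes are intervals. Their minima (resp.~maxima) are the permutations with no decreasing (resp.~increasing) rewriting, and they induce a subposet of the weak order isomorphic to~$\fS_n/{\equiv^k}$.
\end{theorem}

\begin{proof}
Apply decreasing rewritings to~$\tau$ as long as possible, and call the result~$\pd(\tau)$. Then~$\pd(\tau) \le \tau$ and~$\pd(\tau) \equiv^k \tau$. By Lemma~\ref{lem:short}\,(i) and~(iii),
\begin{equation}
\label{eq:min}
\coinv\big(\pd(\tau)\big) \text{ is the transitive closure of } \sh(\tau).
\end{equation}
So~$\pd(\tau)$ only depends on the class of~$\tau$, and is its minimum. Moreover, $\pd$ is order preserving by Lemma~\ref{lem:short}\,(ii). Replacing each letter~$p$ by~$n+1-p$ reverses the weak order and exchanges increasing and decreasing rewritings. Hence each class also has a maximum~$\pu(\tau)$, and~$\pu$ is order preserving.

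The rest is the standard argument on such projections (see~\cite{Rea04}). If~$\tau \equiv^k \tau'$, then~$\pd(\tau \wedge \sigma)$ is below both~$\pd(\tau) \le \tau'$ and~$\sigma$, hence below~$\tau' \wedge \sigma$. Applying~$\pd$ gives~$\pd(\tau \wedge \sigma) \le \pd(\tau' \wedge \sigma)$, and exchanging~$\tau$ and~$\tau'$ gives equality. Thus~$\tau \wedge \sigma \equiv^k \tau' \wedge \sigma$, and dually for joins. If~$\pd(\tau) \le \sigma \le \pu(\tau)$, applying~$\pd$ gives~$\pd(\sigma) = \pd(\tau)$, so classes are intervals. Finally, as~$\pd$ and~$\pu$ are order preserving, classes compare as their minima do, and as their maxima do.
\end{proof}

In the notation of~\cite{Pil}, the minima are the permutations avoiding the patterns~$(k+2)1$--$b_1$--$\cdots$--$b_k$ and the maxima those avoiding the patterns~$1(k+2)$--$b_1$--$\cdots$--$b_k$, for all orderings~$b_1, \dots, b_k$ of~$\{2, \dots, k+1\}$.

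\subsection{Increasing flip lattice}

To complete Point~(D), we must show that every flip between acyclic twists comes from an adjacent transposition. This needs an argument, since it fails for general subword complexes~\cite{BCCP}. Here it is a second application of Lemma~\ref{lem:path}.

\begin{proposition}
\label{prop:flips}
The map~$\ins$ induces an isomorphism from~$\fS_n/{\equiv^k}$ to the increasing flip order on acyclic $(k,n)$-twists.
\end{proposition}

\begin{proof}
It induces a bijection by Propositions~\ref{prop:extensions} and~\ref{prop:fibers}. By Lemma~\ref{lem:swap}, it sends each cover relation of the weak order to an equality or an increasing flip, so this bijection is order preserving.

Conversely, suppose that an increasing flip of two pipes~$a<c$ leads from~$\ins(\tau)$ to~$\ins(\tau')$. All other pipes are unchanged. By Lemma~\ref{lem:path}, every step of a sorting path from~$\tau$ to~$\tau'$ is therefore a rewriting, except possibly the single transposition of~$a$ and~$c$. As the twists differ, this step occurs, and it changes~$\ins(\tau)$ into~$\ins(\tau')$. Since the reverse of an increasing flip is not increasing, Lemma~\ref{lem:swap} shows that it goes from some~$UacV$ to~$UcaV$. Hence~$\tau \equiv^k UacV < UcaV \equiv^k \tau'$.
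\end{proof}

\begin{example}[Tamari lattice and bracket vectors]
Together with Lemma~\ref{lem:short} and~\eqref{eq:min}, Proposition~\ref{prop:flips} gives a direct comparison test:
\[
\ins(\tau) \le \ins(\tau') \iff \sh(\tau) \subseteq \sh(\tau').
\]
For~$k=1$, the short coinversions are the pairs~$(a,c)$ with~$a<c<x_1(a)$, where~$x_1(a)$ is the last entry of the star of~$a$. The test then compares the vectors~$(x_1(a))_{a \in [n]}$ componentwise, which is the description of the Tamari lattice in~\cite{HT}.
\end{example}

\section{Algebra of acyclic twists}
\label{sec:algebra}

For a word~$X$ with distinct letters, let~$\std(X)$ be the permutation whose letters are in the same relative order. The Hopf algebra~$\FQSym$ of~\cite{MR} has a basis~$(\F_\tau)$ indexed by the permutations of all sizes~$n \ge 0$. For~$\tau \in \fS_n$ and~$\tau' \in \fS_{n'}$, the product~$\F_\tau \cdot \F_{\tau'}$ is the sum of the~$\F_\sigma$ over the~$\sigma \in \fS_{n+n'}$ whose subwords on the values~$[1,n]$ and~$[n+1,n+n']$ standardize to~$\tau$ and~$\tau'$. The coproduct is~$\triangle \F_\sigma = \sum_{\sigma = XY} \F_{\std(X)} \otimes \F_{\std(Y)}$.

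Fix~$k \ge 0$, and let~$\Twist$ be the span of the elements~$\PP_\T := \sum_{\ins(\tau) = \T} \F_\tau$ for the acyclic $k$-twists~$\T$ of all sizes. Point~(E) follows from Point~(B) in the usual way~\cite{HNT, Rea05, Pil}.

\begin{theorem}
The subspace~$\Twist$ of~$\FQSym$ is a Hopf subalgebra.
\end{theorem}

\begin{proof}
By Point~(B), $\Twist$ consists of the elements whose coefficients are invariant under rewritings. Similarly, $\Twist \otimes \Twist$ consists of the tensors whose coefficients are invariant under rewritings in either factor.

The coefficient of~$\F_\sigma$ in~$\PP_\T \cdot \PP_{\T'}$ only depends on the classes of the two standardized subwords of~$\sigma$ on~$[1,n]$ and~$[n+1,n+n']$. Consider a rewriting of~$\sigma$ which transposes~$a$ and~$c$. If these letters lie in different intervals, both subwords are unchanged. If they lie in the same interval, so do all letters between them, and one subword undergoes a rewriting. The coefficient is preserved in both cases.

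For~$\tau \in \fS_n$, $\tau' \in \fS_{n'}$ and an $n$-subset~$A$ of~$[n+n']$, let~$\sigma_A = XY$ be the permutation such that~$X$ has letter set~$A$, $\std(X) = \tau$ and~$\std(Y) = \tau'$. The coefficient of~$\F_\tau \otimes \F_{\tau'}$ in~$\triangle \PP_\T$ counts the sets~$A$ with~$\ins(\sigma_A) = \T$. A rewriting of~$\tau$ or~$\tau'$ induces a rewriting of each~$\sigma_A$, and thus preserves this count.

Hence~$\Twist$ is a graded connected subbialgebra, and therefore a Hopf subalgebra.
\end{proof}

\end{document}
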